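\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cap}{}
\renewcommand{\Cap}{\mathsf{C}}

\begin{document}

\title{Gaussian Interference Channels with In-Band Destination Cooperation: The Capacity Region to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-user Gaussian interference channel is studied in which two full-duplex destinations help each other over the band used by the sources. Earlier work approximated the sum capacity of this channel for single-antenna nodes and equally strong cooperation links. Here the entire capacity region is determined to within $8N+5$ bits per user for arbitrary channel matrices, where $N$ is the largest number of real antennas at a node. For the complex single-antenna channel the gap is $21$ bits per user. One scheme covers all parameter regimes. Each destination quantizes and bins its observation with an additive binning function, and its source cancels over the air the part of the bin index that is due to its private message. The converse identifies the rate of each common message with the entropy that a user leaks to the unintended destination.
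\end{abstract}

\section{Introduction}

When two wireless links interfere, each receiver overhears something that the other one could use. The receivers may exchange this information over separate links of fixed capacity (out-of-band cooperation, or conferencing). They may also transmit in the band that the sources already occupy (in-band cooperation). The second option needs no extra spectrum, but the cooperation signal then arrives on top of the very data and interference that it should help to separate.

The out-of-band case is well understood. Simeone \emph{et al.} \cite{SGPGS} studied two sources whose messages are required at both of two conferencing receivers. In their basic scheme, each receiver quantizes its observation and sends a bin index, which the other receiver combines with its own signal. They showed that this is within a constant number of bits of capacity in several Gaussian settings. For the interference channel, whose capacity region without cooperation is known to within one bit \cite{ETW}, Wang and Tse \cite{WT} combined quantize-and-bin with Han--Kobayashi message splitting \cite{HK} and obtained the region with conferencing receivers to within two bits. Multiple antennas were treated in \cite{AAW}.

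Much less is known about in-band cooperation between destinations. Bounds were derived in \cite{HM}, and outer bounds for general cooperation in \cite{Tun}. The closest earlier work is that of Prabhakaran and Viswanath \cite{PV}. For single-antenna nodes and cooperation links of equal strength, they found the \emph{sum} capacity to within $43$ bits. To the best of our knowledge, a constant-gap characterization of the capacity \emph{region} has remained open, even for a single antenna.

This paper settles that problem by carrying the quantize-and-bin idea of \cite{SGPGS} over to the in-band interference channel. The contributions are the following:
\begin{itemize}
\item An outer bound is derived in terms of one explicit polytope $\mathcal{R}$, for arbitrary direct, cross and cooperation matrices (Sec.~\ref{sec:outer});
\item A quantize-and-bin scheme with additive bins is shown to achieve $\mathcal{R}$ up to a constant number of bits per antenna (Sec.~\ref{sec:inner});
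\item The capacity region is thereby determined to within $8N+5$ bits per user. For the channel of \cite{PV}, this gives the whole region to within $21$ bits per user, and hence the sum capacity to within $42$ bits, with no symmetry assumption (Sec.~\ref{sec:gap}).
\end{itemize}

Several ingredients are borrowed. The idea that a source and its own destination can jointly null a signal at the other destination is from \cite{PV}. So is the use of a genie signal that equals the interference degraded to the level of the cooperation link, which extends the genies of \cite{EC,ETW,TT}. Our counting argument follows the analysis of quantize-map-and-forward in \cite{ADT} (see also \cite{NNC}, and \cite{OD} for a lattice version), and the dithered modulo operation is from \cite{EZ}. What is new is the region $\mathcal{R}$, the use of one additive hash for both binning and nulling, and a converse that matches the scheme inequality by inequality.

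\section{System Model and Main Definitions}\label{sec:model}

Throughout, $i\in\{1,2\}$ denotes a user and $j=3-i$ the other user. At time $t$, source $i$ sends $X_i(t)\in\mathbb{R}^N$, and destination $i$ sends $U_i(t)\in\mathbb{R}^N$ while it receives
\begin{equation}\label{eq:channel}
Y_i(t)=H_{ii}X_i(t)+H_{ij}X_j(t)+G_{ij}U_j(t)+Z_i(t).
\end{equation}
The $N\times N$ matrices $H_{ik}$ and $G_{ij}$ are fixed, arbitrary and known to all nodes. The noises $Z_i(t)$ are $\mathcal{N}(0,I)$, independent across users and time. A destination knows its own transmission, which is therefore left out of (\ref{eq:channel}). Nodes with fewer than $N$ antennas are modeled by zero rows or columns. Logarithms are to base $2$, the symbol $\preceq$ denotes the positive semidefinite order, and $\Cap(M)=\frac12\log\det(I+M)$.

\textit{Definition 1}: A code of length $n$ and rates $(R_1,R_2)$ has independent messages $W_i$, uniform on sets of size $\lceil 2^{nR_i}\rceil$. It consists of encoders $X_i^n=f_i(W_i)$, causal cooperation functions $U_i(t)=g_{i,t}(Y_i^{t-1})$, and decoders that estimate $W_i$ from $Y_i^n$. The inputs must satisfy
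\begin{equation}\label{eq:power}
\frac1n\sum_{t=1}^n\E[X_i(t)X_i(t)^T]\preceq I,\qquad
\frac1n\sum_{t=1}^n\E[U_i(t)U_i(t)^T]\preceq I .
\end{equation}

\textit{Definition 2}: A pair $(R_1,R_2)$ is \textit{achievable} if there is a sequence of such codes whose average error probability at both decoders tends to zero. The \textit{capacity region} $\mathcal{C}$ is the closure of the set of achievable pairs.

\begin{rem}\label{rem:complex}
The complex single-antenna channel with the usual power constraints is the case $N=2$. In real form, and after scaling the noise to $\mathcal{N}(0,I)$, its power constraints bound the traces of the matrices in (\ref{eq:power}) by $2$. Follow any code by a copy of itself in which all signals are multiplied by $\sqrt{-1}$. Each matrix in (\ref{eq:power}) then becomes a multiple of $I$ with the same trace. The two kinds of constraint therefore give the same capacity region.
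\end{rem}

\section{Preliminaries and an Outer Bound}\label{sec:outer}

Two covariance matrices are associated with source $i$:
\begin{equation}\label{eq:KL}
K_i=(I+H_{ji}^TH_{ji})^{-1},\qquad
L_i=\big(I+H_{ji}^T(I+G_{ji}G_{ji}^T)^{-1}H_{ji}\big)^{-1}.
\end{equation}
They satisfy $K_i\preceq L_i\preceq I$. A signal with covariance $K_i$ reaches destination $j$ below the noise level. A signal with covariance $L_i$ may be much stronger, but destination $i$ has enough power to cancel it at destination $j$.

Each message is split into a common and a private stream. Let $\mathcal{S}=\{1c,1p,2c,2p\}$ be the set of streams. For $s\in\mathcal{S}$, let $k(s)$ be the user that owns $s$, and set $Q_{ic}=I$ and $Q_{ip}=L_i$. Let $H_k$ be the $2N\times N$ matrix obtained by stacking $H_{1k}$ on $H_{2k}$. For $S\subseteq\mathcal{S}$ define
\begin{subequations}
\begin{align}
J_i&=\Cap\big(H_{ii}K_iH_{ii}^T\big),\\
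F_i(S)&=\Cap\Big(G_{ij}G_{ij}^T+\sum_{s\in S}H_{ik(s)}Q_sH_{ik(s)}^T\Big),\\
F(S)&=\Cap\Big(\sum_{s\in S}H_{k(s)}Q_sH_{k(s)}^T\Big).
\end{align}
\end{subequations}
The functions $F_i$ and $F$ are nonnegative and increasing in $S$. We write $r(S)=\sum_{s\in S}r_s$.

\textit{Definition 3}: The region $\mathcal{R}$ is the set of pairs $(r_{1c}+r_{1p},\,r_{2c}+r_{2p})$ with all $r_s\ge0$ such that, for $i=1,2$,
\begin{subequations}\label{eq:region}
\begin{align}
r_{ip}&\le J_i,\label{eq:Ra}\\
r(S)&\le F_i(S)\quad\text{for all }S\subseteq\{ic,ip,jc\},\label{eq:Rb}\\
r(S)&\le F(S)\quad\ \text{for all }S\subseteq\mathcal{S}.\label{eq:Rc}
\end{align}
\end{subequations}

In (\ref{eq:Rb}), destination $i$ decodes its own streams and the other common stream, with destination $j$ acting as an additional transmitter. In (\ref{eq:Rc}), the two destinations act as a single receiver.

\begin{prop}\label{prop:outer}
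If $(R_1,R_2)\in\mathcal{C}$, then $\big((R_1-N)^+,(R_2-N)^+\big)\in\mathcal{R}$.
\end{prop}

\begin{IEEEproof}
See Appendix \ref{app:outer}.
\end{IEEEproof}

The proof assigns to an arbitrary code the \textit{leakage rates}
\begin{equation}\label{eq:leak}
\lambda_i=\frac1n\big[h(Y_j^n|W_j)-h(Z_j^n)\big],
\end{equation}
and shows that $\lambda_i$ behaves like the rate of a common stream. No elimination of variables is needed to compare the two bounds.

\section{Achievable Rates}\label{sec:inner}

In \cite{SGPGS}, both receivers decode everything, so nothing in a bin index is unwanted. In an interference channel, the observation of destination $2$ contains the private signal of user $2$. A bin index computed from it would carry that signal to destination $1$ as new interference. The remedy in \cite{WT} is to quantize above the private signal. With in-band links this is not enough, as Example 1 below illustrates.

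We let destination $2$ send two bin indices. The first comes from a coarse quantization and is almost free of the private signal. The second comes from a quantization at the noise level, and its binning function is additive modulo a cube:
\[
\mathrm{bin}(\text{private}+\text{rest})=\mathrm{bin}(\text{private})+\mathrm{bin}(\text{rest}).
\]
Source $2$ knows the first term on the right. It transmits this term with covariance proportional to $L_2$, along a beam that cancels the same term in the signal of destination $2$. Destination $1$ thus hears only $\mathrm{bin}(\text{rest})$.

The cancelling signal also reaches destination $2$, where it serves as a codeword for the private message. The private stream thereby enjoys the covariance $L_2$ in place of $K_2$. Its rate is still limited by (\ref{eq:Ra}), because it must first be announced to destination $2$ by a weak signal. The effect resembles that of output feedback in \cite{ST}, although the sources here receive nothing.

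\begin{prop}\label{prop:inner}
If $(R_1,R_2)\in\mathcal{R}$, then $\big((R_1-7N-5)^+,(R_2-7N-5)^+\big)\in\mathcal{C}$.
\end{prop}

\begin{IEEEproof}
See Appendix \ref{app:inner}.
\end{IEEEproof}

\section{Capacity Region to Within a Constant Gap}\label{sec:gap}

Let $\mathcal{R}_{\rm out}$ be the set of nonnegative pairs such that $\big((R_1-N)^+,(R_2-N)^+\big)\in\mathcal{R}$.

\begin{thm}\label{thm:main}
For all channel matrices, $\mathcal{C}\subseteq\mathcal{R}_{\rm out}$, and every $(R_1,R_2)\in\mathcal{R}_{\rm out}$ satisfies
\[
\big((R_1-8N-5)^+,\ (R_2-8N-5)^+\big)\in\mathcal{C}.
\]
For the complex single-antenna channel, the gap is at most $21$ bits per user.
\end{thm}

\begin{IEEEproof}
Combine Propositions \ref{prop:outer} and \ref{prop:inner}, and use Remark \ref{rem:complex} for the last claim.
\end{IEEEproof}

\subsection{Discussion}

Out-of-band Gaussian links are the special case $G_{ij}^TH_{ii}=G_{ij}^TH_{ij}=0$. Then $L_i=K_i$, and the cooperation link adds its capacity $\Cap(G_{ij}G_{ij}^T)$ to every constraint in (\ref{eq:Rb}). The constraints take the form found in \cite{SGPGS}: a rate is limited by what one receiver observes plus the link capacity, and by what both receivers observe together. For that case the constant in \cite{WT} is much smaller than ours. In-band operation changes the picture in two ways. The cooperation link moves inside the determinant, and the private covariance grows from $K_i$ to $L_i$.

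Since its gap is constant, Theorem \ref{thm:main} also gives the generalized degrees-of-freedom region exactly.

\textit{Example 1}. Let $N=1$, $H_{ii}^2=\rho$, $H_{ij}^2=\rho^{\alpha}$ and $G_{ij}^2=\rho^{\beta}$, with $0\le\beta\le\alpha<1$. The cooperation links are thus no stronger than the interference. Divide all rates by $\frac12\log\rho$ and let $\rho\to\infty$. With $b=\max\{1-\alpha+\beta,\alpha\}$, the constraints (\ref{eq:Ra}) and (\ref{eq:Rb}) reduce to
\[
r_{ip}\le1-\alpha,\qquad r_{jc}\le\alpha,\qquad r_{ip}+r_{jc}\le b,\qquad r_{ip}+r_{ic}+r_{jc}\le1,
\]
and these imply (\ref{eq:Rc}). Eliminating the split rates gives the normalized capacity region
\[
d_i\le1,\qquad d_1+d_2\le\min\{2-\alpha,\,2b\},\qquad 2d_i+d_j\le2-\alpha+b.
\]
If $L_i$ were replaced by $K_i$, then $b$ would become $\max\{1-\alpha,\alpha\}$, which is the region of \cite{ETW} without cooperation. In this regime the whole gain is therefore due to the additive bin index. For $\alpha=\beta=1/2$, it raises the normalized sum capacity from $1$ to $3/2$.

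\section{Conclusions}

The capacity region of the two-user Gaussian interference channel with in-band destination cooperation has been determined to within a gap that depends only on the number of antennas, and does so linearly. Quantize-and-bin, with no decoding at the relaying destination, remains approximately optimal in-band, provided that the bins are additive and the sources exploit this. The constants have not been optimized. Most of the gap comes from the use of scalar quantizers and cubes, so it should be possible to reduce it with high-dimensional lattices. Networks in which the sources and the destinations both cooperate in-band are not covered by our converse.

\appendices

\section{Proof of Proposition \ref{prop:outer}}\label{app:outer}

Since $\mathcal{R}$ is closed, it suffices to consider an achievable pair. Fix a sequence of codes with vanishing error probability. Let $h_0=\frac N2\log 2\pi e$, and let $\epsilon_n$ denote terms that tend to zero. The \textit{average covariance} of a sequence is the time average of its covariance matrices.

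\textit{Three basic facts}. First, given both messages and the past outputs of both destinations, $Y_i(t)$ equals $Z_i(t)$ plus a constant. Hence
\begin{equation}\label{eq:floor}
h(Y_i^n|W_1,W_2)\ge nh_0,
\end{equation}
and the leakage rates (\ref{eq:leak}) are nonnegative.

Second, let $A(t),B(t)\in\mathbb{R}^N$ have average covariances at most $\Sigma_A$ and $\Sigma_B$. Let $Z(t)\sim\mathcal{N}(0,I)$ be independent of $(A(t),B(t))$. By the Gaussian maximum-entropy bound and the concavity of $\log\det$,
\begin{equation}\label{eq:maxent}
\frac1n\sum_th\big(A(t)+B(t)+Z(t)\big)-h_0\le\Cap(2\Sigma_A+2\Sigma_B)\le\Cap(\Sigma_A+\Sigma_B)+\frac N2 .
\end{equation}
If $B=0$, the bound is $\Cap(\Sigma_A)$, and this holds in any dimension.

Third, define the genie signal
\[
V_i(t)=H_{ji}X_i(t)+G_{ji}\tilde U_i(t)+\tilde Z_i(t),
\]
where the $\tilde U_i(t)$ and $\tilde Z_i(t)$ are $\mathcal{N}(0,I)$ and independent of everything else. Consider the linear minimum mean-square error estimator of $X_i(t)$ from $V_i(t)$ that is designed for a zero-mean input of covariance $I$. For such an input its error covariance is $L_i$. For any other input, the error covariance is an increasing affine function of the input covariance. By (\ref{eq:power}), the actual error $e_i(t)$ therefore has average covariance at most $L_i$. In the same way, $X_i(t)$ can be estimated linearly from $H_{ji}X_i(t)+Z_j(t)$ with average error covariance at most $K_i$.

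\textit{The cost of the genie}. Since $W_j$ is independent of $(W_i,V_i^n)$,
\[
I(W_i;V_i^n)\le I(W_i;Y_j^n|W_j)+I(W_i;V_i^n|Y_j^n,W_j).
\]
The first term is at most $n\lambda_i$ by (\ref{eq:floor}). Given $(Y_j^n,W_j)$, we may subtract $Y_j(t)-H_{jj}X_j(t)$ from $V_i(t)$. This leaves
\[
G_{ji}\tilde U_i(t)+\tilde Z_i(t)-G_{ji}U_i(t)-Z_j(t).
\]
The four terms are independent, so the average covariance is at most $2(I+G_{ji}G_{ji}^T)$. Given also $W_i$, the sequence $V_i^n$ is Gaussian with independent symbols of covariance $I+G_{ji}G_{ji}^T$. Therefore
\begin{equation}\label{eq:genie}
I(W_i;V_i^n)\le n\big(\lambda_i+N/2\big).
\end{equation}

\textit{The private rate}. Let $P_t=(W_j,Y_1^{t-1},Y_2^{t-1})$, which determines $X_j(t)$, $U_1(t)$ and $U_2(t)$. By Fano's inequality,
\begin{align*}
n(R_i-\epsilon_n)&\le I(W_i;Y_1^n,Y_2^n|W_j)\\
&=\sum_t\big[h(Y_j(t)|P_t)-h_0\big]+\sum_t\big[h(Y_i(t)|Y_j(t),P_t)-h_0\big].
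\end{align*}
The first sum is at most $n\lambda_i$. In the second sum, each entropy is at most $h\big(H_{ii}X_i(t)+Z_i(t)\,\big|\,H_{ji}X_i(t)+Z_j(t)\big)$. Subtracting the linear estimate of $H_{ii}X_i(t)$ gives
\begin{equation}\label{eq:private}
R_i-\lambda_i\le J_i+\epsilon_n .
\end{equation}

\textit{One destination}. We claim that
\begin{subequations}\label{eq:one}
\begin{align}
R_i&\le F_i(\{ic\})+N/2+\epsilon_n,\label{eq:one1}\\
\lambda_j&\le F_i(\{jc\})+N/2,\label{eq:one2}\\
R_i+\lambda_j&\le F_i(\{ic,jc\})+N/2+\epsilon_n,\label{eq:one3}\\
R_i-\lambda_i+\lambda_j&\le F_i(\{ip,jc\})+N+\epsilon_n.\label{eq:one4}
\end{align}
\end{subequations}
In each case we apply (\ref{eq:maxent}) with $B=G_{ij}U_j$ and $Z=Z_i$.

For (\ref{eq:one1}), Fano's inequality and (\ref{eq:floor}) give $n(R_i-\epsilon_n)\le h(Y_i^n|W_j)-nh_0$, and we take $A=H_{ii}X_i$. For (\ref{eq:one2}), we start from $n\lambda_j=h(Y_i^n|W_i)-nh_0$ and take $A=H_{ij}X_j$. Next, Fano's inequality $n(R_i-\epsilon_n)\le h(Y_i^n)-h(Y_i^n|W_i)$ reads
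\begin{equation}\label{eq:fano}
n(R_i+\lambda_j-\epsilon_n)\le h(Y_i^n)-nh_0 .
\end{equation}
Taking $A=H_{ii}X_i+H_{ij}X_j$, whose two terms are independent, gives (\ref{eq:one3}). Finally, $Y_i^n-W_i-V_i^n$ is a Markov chain, so that
\[
h(Y_i^n)\le h(Y_i^n|V_i^n)+I(W_i;V_i^n).
\]
We bound the first term by subtracting the estimate of $H_{ii}X_i(t)$ from $Y_i(t)$ and taking $A=H_{ii}e_i+H_{ij}X_j$. Together with (\ref{eq:genie}) and (\ref{eq:fano}), this gives (\ref{eq:one4}).

\textit{Both destinations}. Let $Y^\circ(t)=H_1X_1(t)+H_2X_2(t)+Z(t)$, where $Z(t)$ stacks $Z_1(t)$ on $Z_2(t)$. The outputs $(Y_1^n,Y_2^n)$ can be computed recursively from $Y^{\circ n}$. Take disjoint sets of users $\mathcal{A}$ and $\mathcal{B}$. Let $W'$ collect the messages of $\mathcal{A}\cup\mathcal{B}$, let $W''$ collect the remaining messages, and let $V'=(V_k^n)_{k\in\mathcal{B}}$. Then
\[
n\sum_{k\in\mathcal{A}\cup\mathcal{B}}R_k-n\epsilon_n\le I(W';Y^{\circ n}|W'')
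\le\sum_{k\in\mathcal{B}}I(W_k;V_k^n)+h(Y^{\circ n}|V',W'')-2nh_0 .
\]
Subtracting known terms and linear estimates from $Y^\circ(t)$ leaves
\[
\sum_{k\in\mathcal{A}}H_kX_k(t)+\sum_{k\in\mathcal{B}}H_ke_k(t)+Z(t),
\]
a sum of independent terms. With (\ref{eq:genie}), we obtain
\begin{equation}\label{eq:both}
\sum_{k\in\mathcal{A}}R_k+\sum_{k\in\mathcal{B}}(R_k-\lambda_k)\le
F\big(\{kc:k\in\mathcal{A}\}\cup\{kp:k\in\mathcal{B}\}\big)+\frac{|\mathcal{B}|N}{2}+\epsilon_n .
\end{equation}

\textit{Choice of the split}. By (\ref{eq:one2}), the $\lambda_i$ are bounded. We pass to a subsequence on which they converge, and drop the terms $\epsilon_n$. Set
\[
r_{ic}=\min\{\lambda_i,R_i\},\qquad r_{ip}=(R_i-\lambda_i)^+ .
\]
Then (\ref{eq:Ra}) follows from (\ref{eq:private}). We claim that (\ref{eq:Rb}) and (\ref{eq:Rc}) hold with $|S|N/2$ added on the right.

By monotonicity, we may assume that all streams in $S$ have positive rate. The streams of user $k$ in $S$ then have total rate at most $R_k$ if $kc\in S$, and exactly $R_k-\lambda_k$ if only $kp\in S$. Also $r_{jc}\le\lambda_j$. The claim for (\ref{eq:Rc}) now follows from (\ref{eq:both}). The claim for (\ref{eq:Rb}) follows from (\ref{eq:one}), except when $S=\{ip\}$, where it follows from $r_{ip}\le J_i\le F_i(\{ip\})$.

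Finally, let $\tilde r_s=(r_s-N/2)^+$. Applying the claim to $\{s\in S:r_s>N/2\}$ shows that $\tilde r$ satisfies (\ref{eq:region}). Since $\tilde r_{ic}+\tilde r_{ip}\ge(R_i-N)^+$, and since (\ref{eq:region}) is preserved when rates are lowered, the proof is complete.

\section{Proof of Proposition \ref{prop:inner}}\label{app:inner}

Fix rates $r_s$ that satisfy (\ref{eq:region}). We describe a randomized scheme over $B$ slots, bound the mutual information that it delivers to each destination, and then add an outer code. The analysis is written for destination $1$; the other case follows by exchanging the users.

\subsection{Two lemmas}

\begin{lem}\label{lem:ball}
Let $\xi$ be uniform on a translate of $[-1,1)^m$. For every $k\times m$ matrix $M$ and every $z\in\mathbb{R}^k$,
\[
\E\,e^{-\|M\xi-z\|^2/2}\le(1+\pi)^{k/2}\,2^{-\Cap(MM^T)} .
\]
\end{lem}

\begin{IEEEproof}
Ball \cite{Ball} proved that every central section of codimension $\ell$ of the unit cube has volume at most $2^{\ell/2}$. By the Brunn--Minkowski inequality, parallel sections are no larger. Hence the projection of $\xi$ on any $\ell$-dimensional subspace has density at most $2^{-\ell/2}$.

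Let $\sigma_1,\dots,\sigma_k$ be the singular values of $M$, padded with zeros. Keep in the exponent only the singular directions with $\sigma_l^2>\pi$, and integrate using the density bound. The expectation is then at most $\prod_l\min\{1,\sqrt{\pi}/\sigma_l\}$. To finish, note that $\min\{1,\pi/\sigma^2\}\le(1+\pi)/(1+\sigma^2)$.
\end{IEEEproof}

Add to $\mathcal{S}$ an index $u$, which stands for the coarse bin index of destination $2$. For $s\in\mathcal{S}$ and $l=1,2$, put $M_{ls}=H_{lk(s)}Q_s^{1/2}$. Put also $M_{1u}=G_{12}$ and $M_{2u}=0$. Let $M_s$ stack $M_{1s}$ on $M_{2s}$. For $A\subseteq\mathcal{S}\cup\{u\}$ define
\[
\Phi(A)=\Cap\Big(\sum_{s\in A}M_{1s}M_{1s}^T\Big),\qquad
\bar\Phi(A)=\Cap\Big(\sum_{s\in A}M_sM_s^T\Big).
\]
Both functions are increasing, and (\ref{eq:Rb}) and (\ref{eq:Rc}) give
\begin{equation}\label{eq:cuts}
r(S)\le\Phi(S\cup\{u\})\ \text{ for }S\subseteq\{1c,1p,2c\},\qquad
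r(S)\le\bar\Phi(S)\ \text{ for }S\subseteq\mathcal{S}.
\end{equation}

\begin{lem}\label{lem:sub}
For all $A$ and $A'$, we have $\Phi(A)+\bar\Phi(A')\ge\Phi(A\cup A')+\bar\Phi(A\cap A')$.
\end{lem}

\begin{IEEEproof}
Let $x_l=\sum_sM_{ls}\xi_s+z_l$ for $l=1,2$, where all $\xi_s$ and $z_l$ are independent standard Gaussian vectors. Then $\Phi(A)=I(\xi_A;x_1|\xi_{A^c})$ and $\bar\Phi(A)=I(\xi_A;x_1,x_2|\xi_{A^c})$. With $\Delta=A'\setminus A$, the chain rule and the independence of the inputs give
\begin{align*}
\bar\Phi(A')-\bar\Phi(A\cap A')&=I(\xi_\Delta;x_1,x_2|\xi_{(A')^c})\\
&\ge I(\xi_\Delta;x_1|\xi_{(A\cup A')^c})=\Phi(A\cup A')-\Phi(A).
\end{align*}
\end{IEEEproof}

\subsection{The scheme}

\textit{Private symbols}. Destination $i$ may rotate its observation without changing (\ref{eq:KL}) or (\ref{eq:region}). We can therefore assume that $H_{ii}K_i^{1/2}=\mathrm{diag}(\sigma_1,\dots,\sigma_N)\,O^T$ with $O$ orthogonal and $\sigma_l\ge0$.

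Let $\bar q_l=\lfloor\sqrt{1+4\sigma_l^2}\rfloor$. If $\bar q_l=1$, then $1+\sigma_l^2<2$. If $\bar q_l\ge2$, then $1+\sigma_l^2<((\bar q_l+1)^2+3)/4\le\bar q_l^2$. Hence $\prod_l\bar q_l\ge2^{J_i-N/2}$.

Starting from $(1,\dots,1)$, raise one coordinate at a time by one, toward $\bar q$. Let $q_i=(q_{i,l})$ be the last vector whose product does not exceed $2^{r_{ip}}$. Each step at most doubles the product, so by (\ref{eq:Ra}),
\begin{equation}\label{eq:q}
r_{ip}-\max\{1,N/2\}\le\log\prod_lq_{i,l}\le r_{ip}.
\end{equation}

A private symbol is an integer vector $p$ with $0\le p_l<q_{i,l}$. Let $\bar p_i$ be the mean of a uniform private symbol. Define $\psi_i(p)=K_i^{1/2}O\zeta$, where $\zeta_l=(p_l-\bar p_{i,l})/\sigma_l$ if $q_{i,l}\ge2$, and $\zeta_l=0$ otherwise. For uniform $p$, the $\zeta_l$ are independent, have mean zero, and have variance at most $1/3$. Thus
\begin{equation}\label{eq:psi}
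H_{ii}\psi_i(p)=p-\bar p_i,\qquad\E[\psi_i\psi_i^T]\preceq K_i/3 .
\end{equation}

\textit{Common symbols}. A common symbol is an integer $m\in\{0,1,\dots,\lfloor2^{r_{ic}}\rfloor\}$. There are at least $2^{r_{ic}}$ of them, and at most $2^{r_{ic}}$ differ from any given one.

\textit{Beams}. Let
\[
T_i=L_i^{1/2},\qquad E_i=-G_{ji}^T(I+G_{ji}G_{ji}^T)^{-1}H_{ji}T_i,\qquad D_i=H_{ji}T_i+G_{ji}E_i .
\]
Then $D_i=(I+G_{ji}G_{ji}^T)^{-1}H_{ji}T_i$, and (\ref{eq:KL}) gives $T_i^TT_i+E_i^TE_i+D_i^TD_i=I$. So all three matrices have operator norm at most one.

\textit{Shared randomness}. Let $[x]\in[-1,1)^N$ denote $x$ modulo $2\mathbb{Z}^N$. For each user and slot, draw an $N\times1$ matrix $\Xi_i(t)$, two $N\times N$ matrices $\Theta_i(t)$ and $\Psi_i(t)$, and four dithers $\delta_i^a(t),\delta_i^b(t),\delta_i^c(t),\delta_i^d(t)\in\mathbb{R}^N$. All their entries are independent and uniform on $[-1,1)$. Draw also an independent dither $\eta_i(t)$, uniform on $[-\frac12,\frac12)^N$. The collection $\Omega$ of these variables is known to all nodes.

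\textit{Transmission}. In slot $t=1,\dots,B$, source $i$ has a common symbol $m_i(t)$ and a private symbol $p_i(t)$. All symbols are independent and uniform. Set $p_i(0)=y_i(0)=0$. Source $i$ forms $c_i$ and $a_i$, and destination $i$ forms $b_i$ and $d_i$, as follows:
\begin{align*}
c_i(t)&=[\Xi_i(t)m_i(t)+\delta_i^c(t)], &
a_i(t)&=[\Theta_i(t)p_i(t-1)+\delta_i^a(t)],\\
d_i(t)&=[\Psi_i(t)\lfloor y_i(t-1)/q_i\rfloor+\delta_i^d(t)], &
b_i(t)&=[\Theta_i(t)y_i(t-1)+\delta_i^b(t)].
\end{align*}
Division and floor act on each coordinate. Note that $a_i$ and $b_i$ use the same matrix. The transmitted signals and the quantized observation are
\begin{align*}
X_i(t)&=c_i(t)+T_ia_i(t)+\psi_i(p_i(t)),\qquad U_i(t)=d_i(t)+E_ib_i(t),\\
y_i(t)&=\text{the point of }\mathbb{Z}^N\text{ nearest to }Y_i(t)-H_{ii}T_ib_i(t)+\bar p_i+\eta_i(t).
\end{align*}

Each of the eight vectors $a_i(t),b_i(t),c_i(t),d_i(t)$ has its own fresh dither. Given all the matrices, all the symbols and the past, they are therefore independent and uniform on $[-1,1)^N$. This has two consequences. First,
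\[
\E[X_iX_i^T]\preceq(I+L_i+K_i)/3\preceq I,\qquad\E[U_iU_i^T]\preceq 2I/3 .
\]
Second, let $\mathcal{T}$ collect the symbols, the vectors $a_i,b_i,c_i,d_i$, the noises and the dithers $\eta_i$ of all slots. Then $\mathcal{T}$ determines every $Y_i(t)$ and $y_i(t)$, and \textit{$\mathcal{T}$ is independent of the matrices $\Xi,\Theta,\Psi$}.

\subsection{The network as seen by destination 1}

Let $o(t)=y_2(t)-p_2(t)$ and $v(t)=a_2(t)-b_2(t)$. By (\ref{eq:psi}) and the definition of $D_2$, in every slot
\begin{subequations}\label{eq:virtual}
\begin{align}
Y_1&=H_{11}X_1+H_{12}(c_2+T_2v)+G_{12}d_2+N_1,\\
o-\eta_2&=H_{21}X_1+H_{22}(c_2+T_2v)+G_{21}U_1+N_2 .
\end{align}
\end{subequations}
Here $N_1=Z_1+H_{12}\psi_2(p_2)+D_2b_2$ is a sum of independent zero-mean terms. Since $H_{12}K_2H_{12}^T\preceq I$, we have $\E\|N_1\|^2\le5N/3$. The vector $N_2$ is $Z_2$ plus the rounding error. Because of $\eta_2$, that error is uniform on a unit cube and independent of $Z_2$, so $\E\|N_2\|^2=13N/12$.

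The hash is additive, and so
\begin{equation}\label{eq:v}
v(t)\equiv-\Theta_2(t)\,o(t-1)+\delta_2^a(t)-\delta_2^b(t)\pmod{2\mathbb{Z}^N}.
\end{equation}
The private symbol $p_2$ has dropped out of (\ref{eq:v}). Apart from $N_1$, it now matters only through two kinds of carries, which we collect in a variable $\Gamma$. For each $t$, the variable $\Gamma$ contains
\begin{itemize}
\item the signs of the coordinates of $v(t)\in(-2,2)^N$, which specify a translate $\mathcal{Q}(t)$ of $[-1,1)^N$ that contains $v(t)$;
\item the vector $\kappa(t)=\lfloor y_2(t)/q_2\rfloor-\lfloor o(t)/q_2\rfloor\in\{0,1\}^N$.
\end{itemize}
Thus $\Gamma$ is a function of $\mathcal{T}$, and $H(\Gamma)\le2NB$.

A \textit{candidate} is a sequence
\[
\omega=\big(m_1'(t),\,p_1'(t),\,m_2'(t),\,o'(t)\big)_{t=1}^B
\]
of symbols and of vectors $o'(t)\in\mathbb{Z}^N$, with $p_1'(0)=o'(0)=0$. The true sequence is denoted by $\omega^*$.

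From $\omega$, $\Omega$ and $\Gamma$, compute $c_1',a_1',c_2'$ and $X_1'$ by the encoding rules. Let $v'(t)$ be the point of $\mathcal{Q}(t)$ that satisfies (\ref{eq:v}) with $o'$ in place of $o$. Compute $d_2'(t)$ by its encoding rule, with $\lfloor o'(t-1)/q_2\rfloor+\kappa(t-1)$ in place of $\lfloor y_2(t-1)/q_2\rfloor$ and $\kappa(0)=0$. Define the residuals
\begin{align*}
\varepsilon_1(t)&=Y_1-H_{11}X_1'-H_{12}(c_2'+T_2v')-G_{12}d_2',\\
\varepsilon_2(t)&=o'-\eta_2-H_{21}X_1'-H_{22}(c_2'+T_2v')-G_{21}U_1,
\end{align*}
and the metric
\[
\Lambda(\omega)=\prod_{t=1}^B\Lambda_t(\omega),\qquad
\Lambda_t(\omega)=e^{-(\|\varepsilon_1(t)\|^2+\|\varepsilon_2(t)\|^2)/2}.
\]
Destination $1$ knows its own signal $U_1$, so $\Lambda(\omega)$ is a function of $(Y_1^B,\Omega,\Gamma)$. For $\omega=\omega^*$, the residuals are $N_1$ and $N_2$, by (\ref{eq:virtual}).

We use $\Lambda(\omega)/\sum_{\omega'}\Lambda(\omega')$ as a test distribution for $\omega^*$; the sum is shown below to be finite. Gibbs' and Jensen's inequalities give
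\begin{equation}\label{eq:gibbs}
H(\omega^*|Y_1^B,\Omega,\Gamma)\le\log\E\sum_\omega\Lambda(\omega)+\frac{11}{8}NB\log e .
\end{equation}

\subsection{Counting the candidates}

Condition on $\mathcal{T}$. The \textit{pattern} of a candidate records, for each $t$, which of $m_1'(t)$, $p_1'(t)$ and $m_2'(t)$ are wrong. It also records the state
\[
\ell_t=\begin{cases}
0,&o'(t)=o(t),\\
1,&o'(t)\ne o(t)\text{ and }\lfloor o'(t)/q_2\rfloor=\lfloor o(t)/q_2\rfloor,\\
2,&\lfloor o'(t)/q_2\rfloor\ne\lfloor o(t)/q_2\rfloor,
\end{cases}
\]
with $\ell_0=0$. There are at most $24^B$ patterns. Fix one of them.

Let $S_t\subseteq\{1c,1p,2c\}$ contain $1c$ if $m_1'(t)$ is wrong, $2c$ if $m_2'(t)$ is wrong, and $1p$ if $p_1'(t-1)$ is wrong. Let
\[
A_t=\begin{cases}
S_t,&\ell_{t-1}=0,\\
S_t\cup\{2p\},&\ell_{t-1}=1,\\
S_t\cup\{2p,u\},&\ell_{t-1}=2 .
\end{cases}
\]

Associate the vectors $c_1',a_1',c_2',v',d_2'$ of slot $t$ with the indices $1c,1p,2c,2p,u$, in this order. Modulo $2\mathbb{Z}^N$, each of them equals its true value plus the product of a matrix and an integer vector. The five matrices are $\Xi_1(t),\Theta_1(t),\Xi_2(t),\Theta_2(t)$ and $\Psi_2(t)$, respectively. The integer vector is nonzero exactly when the index lies in $A_t$.

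Given $\mathcal{T}$, the matrices are still independent and uniform. The product of such a matrix and a nonzero integer vector is uniform modulo $2\mathbb{Z}^N$. Hence, for a fixed candidate, the vectors indexed by $A_t$ are independent and uniform on cubes of side $2$, and the others equal their true values. The vector with index $s$ enters $\varepsilon_l(t)$ through the matrix $-M_{ls}$. Different slots use different matrices, so
\[
\E[\Lambda(\omega)|\mathcal{T}]=\prod_t\E[\Lambda_t(\omega)|\mathcal{T}].
\]

Fix the entries of $\omega$ at time $t-1$, together with its three symbols at time $t$. We sum the $t$th factor over the vectors $o'(t)$ allowed by the pattern.
\begin{itemize}
\item If $\ell_t\le1$, Lemma \ref{lem:ball} bounds each term by $(1+\pi)^N2^{-\bar\Phi(A_t)}$. There is one term if $\ell_t=0$. By (\ref{eq:q}), there are at most $2^{r_{2p}}$ terms if $\ell_t=1$.
\item If $\ell_t=2$, note that $\varepsilon_1(t)$ does not depend on $o'(t)$. By Poisson summation, $\sum_{m\in\mathbb{Z}}e^{-(m-x)^2/2}\le\sqrt{2\pi}\sum_{m\in\mathbb{Z}}e^{-2\pi^2m^2}<2.51$ for every real $x$. Summing first over $o'(t)$, and then applying Lemma \ref{lem:ball} to $\varepsilon_1(t)$, gives the bound $2.51^N(1+\pi)^{N/2}2^{-\Phi(A_t)}$.
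\end{itemize}
Both prefactors are at most $5.11^N$. A wrong symbol of stream $s$ has at most $2^{r_s}$ possible values.

These bounds depend on the candidate only through its pattern, so we may sum over the entries at times $B,B-1,\dots,1$ in turn. We charge to slot $t+1$ both the count of a wrong $p_1'(t)$ and the count arising from $\ell_t=1$. For $t=B$, these two counts contribute at most $2^{r_{1p}+r_{2p}}$. The total for the pattern is thus at most
\begin{equation}\label{eq:pattern}
5.11^{NB}\,2^{\,r_{1p}+r_{2p}+\sum_t\gamma_t},
\end{equation}
where
\[
\gamma_t=\begin{cases}
r(A_t)-\bar\Phi(A_t),&\ell_{t-1}\le1,\ \ell_t\le1,\\
r(S_t)-\Phi(A_t),&\ell_{t-1}=2,\ \ell_t=2,\\
r(A_t)-\Phi(A_t),&\ell_{t-1}\le1,\ \ell_t=2\quad\text{(entry)},\\
r(S_t)-\bar\Phi(A_t),&\ell_{t-1}=2,\ \ell_t\le1\quad\text{(exit)}.
\end{cases}
\]

In the first two cases, $\gamma_t\le0$ by (\ref{eq:cuts}). Entries and exits alternate, beginning with an entry. Pair an entry at time $t$ with the next exit, at time $t'$. Write $A=A_t\subseteq\mathcal{S}$, $S'=S_{t'}$ and $A'=A_{t'}=S'\cup\{2p,u\}$. Lemma \ref{lem:sub} and (\ref{eq:cuts}) give
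\begin{align*}
\Phi(A)+\bar\Phi(A')&\ge\Phi(A\cup A')+\bar\Phi(A\cap A')\\
&\ge r\big((A\cup S')\setminus\{2p\}\big)+r\big(A\cap(S'\cup\{2p\})\big)=r(A)+r(S').
\end{align*}
Hence $\gamma_t+\gamma_{t'}\le0$. At most one entry is left unpaired, and it contributes at most $r(\mathcal{S})$. Summing (\ref{eq:pattern}) over the patterns and averaging over $\mathcal{T}$, we conclude that
\begin{equation}\label{eq:list}
\E\sum_\omega\Lambda(\omega)\le24^B\,5.11^{NB}\,2^{2r(\mathcal{S})}.
\end{equation}

\subsection{The outer code}

Let $\Sigma_1=(m_1(t),p_1(t))_{t=1}^B$, which is a function of $\omega^*$ and is independent of $\Omega$. Then
\[
I(\Sigma_1;Y_1^B,\Omega)\ge H(\Sigma_1)-H(\Gamma)-H(\omega^*|Y_1^B,\Omega,\Gamma).
\]
By (\ref{eq:q}), (\ref{eq:gibbs}) and (\ref{eq:list}), the right side is at least $B(r_{1c}+r_{1p}-g)-2r(\mathcal{S})$, where
\[
g=\max\{1,N/2\}+\Big(2+\log5.11+\frac{11}{8}\log e\Big)N+\log24 .
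\]
Thus $g<\max\{1,N/2\}+6.34N+4.59$, which is less than $7N+5$ for every $N\ge1$. The same bound holds for user $2$.

Append one silent slot to the $B$ slots, and repeat the resulting block with independent copies of $\Omega$. Let each source use a random codebook whose letters are independent uniform copies of $\Sigma_i$. Averaged over the codebooks, user $i$ sees a memoryless channel from $\Sigma_i$ to $(Y_i^B,\Omega)$. By the channel coding theorem, both error probabilities vanish whenever each user's rate is either zero or below $I(\Sigma_i;Y_i^B,\Omega)/(B+1)$.

By the law of large numbers, the empirical second-moment matrix of each of the four inputs converges to a matrix that is at most $\frac{B}{B+1}I$. Let a node fall silent as soon as its next input would make the sum of its outer products violate the bound $nI$. This rule is causal, it enforces (\ref{eq:power}) for every realization, and it is invoked with vanishing probability. Some fixed choice of the codebooks and of the shared randomness therefore gives a deterministic code with vanishing error probability. Letting $B\to\infty$ completes the proof.

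\end{document}
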